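\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist{itemsep=2pt,topsep=4pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{algorithm}{Algorithm}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\bp}{\operatorname{bp}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\cw}{\chi'_w}
\title{A Weighted Vizing Theorem\\with the Optimal Error Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In \emph{weighted edge coloring}, the edges of a graph $G$ have weights in
$(0,1]$, and each color may carry weight at most one at each vertex. The
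least number of colors, $\cw(G)$, is at least $\bp(G)$, the largest number of
unit bins needed to pack the edges at a single vertex. Gajjala and Khan
recently proved that $\cw(G)\le(1+o(1))\bp(G)$ for simple graphs.

We determine the exponent of the error term. Every simple graph with
$\bp(G)=n$ satisfies
\[
 \cw(G)\le n+\sqrt n\,(\log n)^{O(1)},
\]
and some simple bipartite graphs need $n+n^{1/2-o(1)}$ colors. In particular,
the additive constant in Vizing's theorem has no weighted analogue.

For multigraphs of multiplicity $\mu\le n$, we show that the worst-case
excess is $\sqrt{\mu n}\,(n/\mu)^{\pm o(1)}$ as $n/\mu\to\infty$. Thus local
bin packing is asymptotically exact throughout the range $\mu=o(n)$, and this
range cannot be enlarged. The upper bounds do not depend on the number of
vertices or on the smallest weight, and the colorings can be found in
expected polynomial time.
\end{abstract}

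\section{Introduction}

Let $G$ be a finite loopless multigraph with edge weights $w_e\in(0,1]$. A
set of edges is \emph{feasible} if its weight at every vertex is at most one.
The \emph{weighted edge coloring} problem asks for a partition of $E(G)$ into
the least number $\cw(G)$ of feasible sets. Unit weights give ordinary edge
coloring, and stars give bin packing. The problem comes from multirate
routing in Clos networks~\cite{CR,CG}.

For unit weights, the maximum degree $\Delta$ almost determines the answer.
K\H{o}nig's theorem says that $\Delta$ colors suffice in bipartite
multigraphs~\cite{Konig}. Vizing's theorem says that $\Delta+\mu(G)$ colors
always suffice, where $\mu(G)$ is the largest number of edges joining two
vertices~\cite{Vizing}. For general weights, the role of $\Delta$ is played
by $\bp(G)$, the least $n$ such that the edges at each vertex can be packed
into $n$ unit bins. Clearly $\cw(G)\ge\bp(G)$.

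Chung and Ross~\cite{CR} conjectured that $2\bp(G)-1$ colors suffice for
bipartite multigraphs. Correa and Goemans~\cite{CG}, Feige and
Singh~\cite{FS}, and Khan and Singh~\cite{KS} lowered the coefficient of
$\bp(G)$ to $2.548$, $2.25$, and $2.2223$, respectively. Ngo and
Vu~\cite{NV} showed that it is at least $5/4$. Gajjala and Khan~\cite{GK}
then obtained the asymptotic coefficients $1.62$ for bipartite multigraphs
and $1.999$ for all multigraphs, and raised the bipartite lower bound to
$4/3$. Their main result is that
\begin{equation}\label{eq:GK}
 \cw(G)\le(1+o(1))\bp(G)\qquad\text{for every simple graph }G.
\end{equation}
Their rounding method also covers bounded multiplicity~\cite[Lemma~E.1]{GK}.

No rate is given for the error in \eqref{eq:GK}, and the bound leaves open
whether $\bp(G)+O(1)$ colors suffice, as Vizing's theorem would suggest. It
also leaves open how large the multiplicity can be before the coefficient
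exceeds one.

\subsection{Our contributions}

We answer both questions. Logarithms are to base two.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that the following bounds hold for all
positive integers $n$ and $\mu$. In each row, $G$ is loopless and
$\bp(G)\le n$.
\begin{center}\normalfont\small
\begin{tabular}{@{}lll@{}}
\toprule
Graphs & Bound on $\cw(G)-\bp(G)$ & Proof\\
\midrule
Every simple $G$ & $\le C\sqrt n\,\log^{21}(2+n)$
 & Section~\ref{sec:simple}, Appendices~\ref{app:ladder}--\ref{app:batch}\\[3pt]
Every $G$ with $\mu(G)\le\mu$ & $\le C\sqrt{\mu n}\,\log^{21}(2+n/\mu)$
 & Section~\ref{sec:multi}\\[3pt]
Some bipartite $G$ with $\mu(G)\le\mu$
 & $\ge\sqrt{\mu n}\;2^{-C\sqrt{\log(n/\mu)}}$ & Section~\ref{sec:lower}\\
\bottomrule
\end{tabular}
\end{center}
The last row assumes $n\ge C\mu$.
\end{theorem}

\paragraph{Simple graphs: the error exponent is one half.}
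The first row replaces the error $o(n)$ in \eqref{eq:GK} by $n^{1/2+o(1)}$.
The last row, with $\mu=1$, shows that the exponent cannot be lowered, even
for bipartite graphs.

As in~\cite{GK}, each vertex offers a random local bin to each color, and
edges may use places that were planned for heavier edges. The new step is a
matching lemma. Every vertex also receives a random \emph{level}, which
limits how much lighter a substitute may be. Flexible levels are rare, but
they absorb the imbalance of all the levels below them. This lets us fill
almost every offered place by ordinary bipartite matching.

\paragraph{Multigraphs: the full range of multiplicities.}
The second row gives $\cw(G)=(1+o(1))\bp(G)$ whenever $\mu(G)=o(\bp(G))$. The
last row shows that this conclusion fails if the multiplicity may be any
fixed positive fraction of $\bp(G)$. The term $\mu$ in Vizing's theorem thus
becomes, up to lower-order factors, the geometric mean of $\mu$ and $\bp(G)$.

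\paragraph{Algorithms and limits.}
For rational weights and explicitly listed edges, both upper bounds are
attained by one randomized algorithm with expected polynomial running time
(Section~\ref{app:algorithm}). We have not optimized the exponent $21$. Our
upper and lower bounds differ by a factor $2^{O(\sqrt{\log(n/\mu)})}$, which
we do not remove. We also do not improve the coefficients $1.62$ and $1.999$
for unrestricted multiplicity.

\subsection{Related results}

Replacing an item by a slightly lighter one is the linear grouping of
Fernandez de la Vega and Lueker~\cite{FL}. We use it within geometric weight
classes, following Karmarkar and Karp~\cite{KK}. From~\cite{GK} we also take
the use of extra bins to serve the heaviest edges, the product form of the
fractional assignment for tiny edges, and two elementary lemmas quoted in
Appendix~\ref{app:prelim}. Coloring in small random batches follows the
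nibble method~\cite{Rodl}. Our levels resemble the shrinking sets of
iterative absorption~\cite{KO} and the dyadic scales of optimal
matching~\cite{AKT}. The splitting in Section~\ref{sec:multi} is close to the
balanced decompositions of~\cite{CG,FS}.

A recent preprint~\cite{OAI} shows that bin packing has unbounded additive
gaps with respect to its configuration LP. Our lower bound is a different
phenomenon: $\bp(G)$ is the integral local optimum, and the loss comes only
from making the endpoints of the edges agree.

\section{Simple Graphs: A Square-Root Loss}\label{sec:simple}

We use about $\sqrt n$ colors at a time. The next proposition says that such
a batch removes almost as many bins as it uses colors. It is proved in
Appendix~\ref{app:batch}.

\begin{proposition}[One batch]\label{prop:batch}
Let $n$ be a sufficiently large integer, and put
\[
 L=\lceil\log n\rceil,\qquad
 M=\Bigl\lceil\frac{2\sqrt n}{3L^3}\Bigr\rceil+82L^2.
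\]
Every simple graph with $\bp(G)\le n$ has a feasible partial coloring with
$M$ colors whose uncolored edges form a graph $G'$ with
$\bp(G')\le n-M+O(L^{18})$.
\end{proposition}

\paragraph{Why the proposition gives the bound.}
Start with $n=\bp(G)$ and apply the proposition repeatedly, with new colors
each time. When the bin bound reaches a constant, finish with
Lemma~\ref{lem:greedy}. The number of colors exceeds the initial bin bound by
$O(1)$ plus the sum of the terms $O(L^{18})$. While the bin bound lies in
$(N/2,N]$, each batch lowers it by $\Omega(\sqrt N/\log^3N)$. This range
therefore takes $O(\sqrt N\log^3N)$ batches and contributes
$O(\sqrt N\log^{21}N)$. Summing over $N=n,n/2,n/4,\dots$ proves the first row
of Theorem~\ref{thm:main}.

\paragraph{Proof overview of Proposition~\ref{prop:batch}.}
We divide all but the tiniest edges into \emph{layers}, so that each local
bin contains at most one edge of each layer. Once every vertex has picked a
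bin for a color, filling these bins is a separate matching problem in each
layer.

Suppose that a place may be filled by any of about $\tau$ edges that follow
its original edge in order of decreasing weight. Each such edge is acceptable
at its other end with probability about $\tau/n$. A vertex then has about
$\tau^2/n$ options, so $\tau$ must be at least $\sqrt n$. At that value,
however, the numbers of options fluctuate too much to give an almost perfect
matching.

We therefore give a vertex level $j$ with probability about $2^{-j}$, and let
it use a range of $\tau_j\approx2^j\sqrt n$ edges, ignoring logarithms. Every
level has about the same expected cost. Each vertex of level zero spreads one
unit of fractional matching over its options in level one. Each vertex of
level one spreads its remaining demand over level two, and so on. Only the
last level, of density about $n^{-1/2}$, may stay unsaturated.
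Lemma~\ref{lem:ladder} shows that with high probability a vertex receives at
most one unit. Since the levels alternate in parity, an integral matching
follows without further loss.

The local lemma makes these matchings exist for all colors and layers at
once. The batch is small enough that few edges are matched in two colors.
Tiny edges are assigned fractionally and then rounded.

\section{Multigraphs: Splitting into Simple Graphs}\label{sec:multi}

\begin{lemma}\label{lem:split}
Let $\mu$ be a power of two and let $\nu=n/\mu\ge2$. If $\bp(G)\le n$ and
$\mu(G)\le\mu$, then $E(G)$ can be partitioned into $\mu$ simple graphs $H$,
each with $\bp(H)\le\nu+O(\sqrt\nu\log\nu)$.
\end{lemma}

\begin{proof}
Call an edge \emph{light} if its weight is at most $1/\nu$. At each vertex,
divide the other edges into the $O(\log\nu)$ weight classes
$(2^{-i-1},2^{-i}]$. Class $i$ has at most $2^{i+1}n$ edges. Sort it by
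decreasing weight and cut it into groups of $\lceil2^i\mu\sqrt\nu\rceil$
edges, the last possibly smaller. The vertex has
$\Gamma=O(\sqrt\nu\log\nu)$ groups in total.

\emph{Split the edges.}
Use one coordinate for every group and one light coordinate for every
vertex. A light edge $e$ has value $w_e$ in the light coordinates of its two
ends. Any other edge has value one in the coordinates of its two groups.
Pair up the edges joining each two vertices, leaving at most one unpaired.
Apply Proposition~\ref{prop:BF} to the differences of the paired vectors and
to the unpaired vectors, all of which have $\ell_1$-norm at most four. The
signs divide the edges into two parts, separating every pair, with each
coordinate of each part within $4$ of half the total. Repeat in both parts.
After $\log\mu$ rounds we have $\mu$ simple graphs. In each of them, every
coordinate is within $4+2+1+\dots\le8$ of $1/\mu$ times its total in $G$.

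\emph{Pack one part $H$.}
Fix a vertex and its $n$ bins $\beta$. Let $T_\beta$ be the light weight in
$\beta$, and put $T=\sum_\beta T_\beta$. The system
\[
 \sum_\beta z_\beta=\nu,\qquad \sum_\beta z_\beta T_\beta=\frac T\mu,\qquad
 \sum_\beta z_\beta|\beta\cap A|=\frac{|A|}\mu\quad\text{for every group }A
\]
has the solution $z_\beta=1/\mu$. An extreme solution in $[0,1]^n$ has at
most $\Gamma+2$ fractional entries, so its support has at most
$\nu+\Gamma+2$ bins. These bins contain at least $|A|/\mu$ edges of each
group $A$. The places of those edges can hold all but $8$ of the edges of $H$
in the next group of the same class. The same bins have room at least $T/\mu$
for light edges, and filling it greedily wastes at most $1/\nu$ per bin.

The edges still unpacked are the first group of each class, at most $8$ edges
of every other group, and light edges of total weight $O(1)$. A first group
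has weight $O(\sqrt\nu)$ in $H$. The total is $O(\sqrt\nu\log\nu)$, so that
many new bins suffice.
\end{proof}

To prove the second row of Theorem~\ref{thm:main}, take $n=\bp(G)$ and round
$\mu$ up to a power of two. If $n<2\mu$, use Lemma~\ref{lem:greedy}.
Otherwise color the parts from Lemma~\ref{lem:split} with disjoint palettes.
This uses $\mu\bigl(\nu+O(\sqrt\nu\log^{21}\nu)\bigr)$ colors, as required.

\section{Lower Bounds}\label{sec:lower}

In our examples, a bin is fully efficient only if it contains $r$ edges of
different \emph{classes} and of one common \emph{type}. The types at the two
ends of an edge are essentially unrelated, so no color can be fully efficient
at most vertices. Let $\nu=n/\mu$ be sufficiently large, and put
\[
 m=\lfloor\sqrt\nu\rfloor,\qquad r=\lceil\sqrt{\log m}\,\rceil,\qquad
 k=\lfloor m^{1-4/r}/12\rfloor,\qquad R=r+1.
\]

\subsection{A Random Core}

\begin{lemma}\label{lem:core}
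For some even $N$, there is a simple bipartite graph $F$ with $N$ vertices on
each side and the following structure. Each vertex $v$ has positive integer
offsets $x_{v,1},\dots,x_{v,r}$. Each edge has a class in $[r]$, and a type
in $[m]$ at each of its ends.
\begin{enumerate}[label=(\roman*)]
\item If $uv$ has class $q$, type $i$ at $u$, and type $i'$ at $v$, then
$x_{u,q}+R^i=x_{v,q}+R^{i'}$.
\item A vertex has at most $k$ edges of any given class and type, and
$|E(F)|\ge0.96Nrmk$.
\item There is no set of $rN/2$ edges whose members at each vertex have
distinct classes and a common type.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\Lambda=1000R^m$ and $k_0=0.99k$, and take $N$ large and even. Choose
the offsets independently and uniformly from $[\Lambda]$. Independently give
each left--right pair at most one label $(q,i,i')$, each label having
probability $k_0\Lambda/(Nm)$. A labeled pair becomes an edge if the equation
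in (i) holds. That equation has probability between $0.999/\Lambda$ and
$1/\Lambda$, so the expected number of edges is at least $0.989Nrmk$.

Given $x_{u,q}$, the number $\xi$ of edges of class $q$ and type $i$ at $u$
is binomial with mean at most $k_0$. Delete all these edges if $\xi>k$. By
Chernoff's bound, $\E[\xi\,\mathbf 1_{\xi>k}]=o(k)$. Hence the expected
number of remaining edges is at least $0.98Nrmk$. Their number never exceeds
$Nrmk$, so (ii) holds with probability at least $1/2$, by Markov's
inequality.

For (iii), fix a type for every vertex. Also fix $f=rN/2$ distinct
left--right pairs with classes, such that each class is a matching. The $f$
equations involve disjoint sets of offsets and are independent. Thus all
these pairs are edges with the prescribed classes and types with probability
at most $(k_0/(Nm))^f$. The probability that (iii) fails is at most
\[
 m^{2N}\binom{rN^2}{f}\Bigl(\frac{k}{Nm}\Bigr)^f
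 \le m^{2N}\Bigl(\frac{2ek}{m}\Bigr)^{rN/2}\le2^{-rN/2}<\frac12.\qedhere
\]
\end{proof}

\subsection{Weights and Prices}

Call the vertices of $F$ \emph{core} vertices. Add pendant edges until every
core vertex has exactly $k$ edges of each class and type. We call these edges
and the edges of $F$ \emph{class edges}. At every core vertex, also add $k$
pendant \emph{closing edges} of each type $l\in[m]$. Finally, replace every
edge by $\mu$ parallel copies. The resulting graph $G$ is bipartite and has
multiplicity $\mu$.

Let $\varepsilon>0$ be a rational number with
$\varepsilon r(x_{v,q}+R^m)<2^{-r-1}$ for all $v$ and $q$, and put
$\eta=16^{-r-1}/m$. At a core vertex $v$, use the following weights and
prices.
\[
\begin{array}{l|l|l}
\text{edge}&\text{weight}&\text{price at }v\\\hline
\rule{0pt}{13pt}\text{class }q,\ \text{type }i
 &2^{-q-1}+\varepsilon(x_{v,q}+R^i)&8^{-q}+\eta i\\[2pt]
\text{closing, type }l
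 &\frac12+2^{-r-1}-\varepsilon\sum_{q}(x_{v,q}+R^l)&1-\eta rl
\end{array}
\]
The weights are well defined by Lemma~\ref{lem:core}(i). The price of an edge
may differ at its two ends.

A set of edges at $v$ is \emph{perfect} if it consists of one closing edge
and one edge of each class, all of the same type at $v$. It then has weight
exactly one and price $Y=1+\sum_{q=1}^r8^{-q}<2$. The edges at $v$ can be
partitioned into $n_0=\mu mk$ perfect sets, and a leaf has only $\mu$ edges.
Thus $\bp(G)=n_0\le n$.

\begin{lemma}\label{lem:price}
A set of edges at a core vertex that has weight at most one and is not
perfect has price at most $Y-\eta$.
\end{lemma}

\begin{proof}
The \emph{base} weight and price of an edge are obtained by omitting the
terms in $\varepsilon$ and $\eta$. A class edge weighs more than its base
weight, and a closing edge weighs more than $1/2$. The set therefore has at
most one closing edge and at most $2^{r+1}$ class edges. Its price exceeds
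its base price by at most $2^{r+1}\eta m=8^{-r}/8$.

If there is no closing edge, the base price is at most $1/2$, because a class
edge has base price at most half its base weight. Suppose next that there is
a closing edge and that some class does not occur exactly once. Let $q$ be
the first such class. The edges of classes $q,\dots,r$ have total base weight
less than $2^{-q}$. Hence class $q$ is absent. The later classes have base
price at most $8^{-q-1}2^{q+2}$ per unit of base weight, so together they
contribute at most $8^{-q}/2$. In both cases the base price is at most
$Y-8^{-r}/2$, and the price is at most $Y-\eta$.

It remains to consider a closing edge of type $l$ together with one edge of
each class $q$, of type $i_q$. The weight bound gives
$\sum_qR^{i_q}\le rR^l<R^{l+1}$, so every $i_q$ is at most $l$. The price is
$Y-\eta\sum_q(l-i_q)$, which is at most $Y-\eta$ unless the set is perfect.
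\end{proof}

\subsection{Counting the Colors}

Suppose that $G$ has a feasible coloring with
$K=\lfloor n_0(1+\eta/200)\rfloor$ colors. Call a pair consisting of a core
vertex and a color \emph{perfect} if the edges of that color at that vertex
form a perfect set. Let $I$ be the number of other such pairs. Adding the
prices at all core vertices and using Lemma~\ref{lem:price} gives
\[
 2Nn_0Y\le2NKY-\eta I,\qquad\text{so}\qquad I\le0.02Nn_0.
\]
Class edges have $2Nrn_0$ ends at core vertices. Perfect pairs account for
$r(2NK-I)\ge2Nrn_0-rI$ of these ends, which leaves at most $0.02Nrn_0$. There
are at least $0.96Nrn_0$ copies of edges of $F$. At least $0.94Nrn_0$ of them
therefore belong to perfect pairs at both ends. Some color contains more than
$rN/2$ of these copies. No two of them are parallel, and at each vertex they
have distinct classes and a common type. This contradicts
Lemma~\ref{lem:core}(iii). Hence
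\[
 \cw(G)-\bp(G)\ge\frac{n_0\eta}{200}=\frac{\mu k\,16^{-r}}{3200}
 =\mu\sqrt\nu\;2^{-O(\sqrt{\log\nu})}.
\]
Since $\mu\sqrt\nu=\sqrt{\mu n}$, this proves the last row of
Theorem~\ref{thm:main}.

\begin{thebibliography}{99}\small
\bibitem{AKT} M. Ajtai, J. Koml\'os, and G. Tusn\'ady. On optimal matchings.
\emph{Combinatorica} 4 (1984), 259--264.
\bibitem{BF} J. Beck and T. Fiala. ``Integer-making'' theorems.
\emph{Discrete Appl. Math.} 3 (1981), 1--8.
\bibitem{CR} S.-P. Chung and K. W. Ross. On nonblocking multirate
interconnection networks. \emph{SIAM J. Comput.} 20 (1991), 726--736.
\bibitem{CG} J. R. Correa and M. X. Goemans. Improved bounds on nonblocking
3-stage Clos networks. \emph{SIAM J. Comput.} 37 (2007), 870--894.
\bibitem{FS} U. Feige and M. Singh. Edge coloring and decompositions of
weighted graphs. \emph{ESA}, 2008.
\bibitem{FL} W. Fernandez de la Vega and G. S. Lueker. Bin packing can be
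solved within $1+\varepsilon$ in linear time. \emph{Combinatorica} 1 (1981),
349--355.
\bibitem{Freedman} D. A. Freedman. On tail probabilities for martingales.
\emph{Ann. Probab.} 3 (1975), 100--118.
\bibitem{GK} R. Gajjala and A. Khan. Asymptotically optimal weighted edge
colorings via local bin packing. arXiv:2611.03190, 2026.
\bibitem{KK} N. Karmarkar and R. M. Karp. An efficient approximation scheme
for the one-dimensional bin-packing problem. \emph{FOCS}, 1982.
\bibitem{KS} A. Khan and M. Singh. On weighted bipartite edge coloring.
\emph{FSTTCS}, 2015.
\bibitem{Konig} D. K\H{o}nig. \"Uber Graphen und ihre Anwendung auf
Determinantentheorie und Mengenlehre. \emph{Math. Ann.} 77 (1916), 453--465.
\bibitem{KO} D. K\"uhn and D. Osthus. Hamilton decompositions of regular
expanders: a proof of Kelly's conjecture for large tournaments.
\emph{Adv. Math.} 237 (2013), 62--146.
\bibitem{MT} R. A. Moser and G. Tardos. A constructive proof of the general
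Lov\'asz local lemma. \emph{J. ACM} 57 (2010), article 11.
\bibitem{NV} H. Q. Ngo and V. H. Vu. Multirate rearrangeable Clos networks
and a generalized edge-coloring problem on bipartite graphs.
\emph{SIAM J. Comput.} 32 (2003), 1040--1049.
\bibitem{OAI} OpenAI. Additive hardness and unbounded configuration gaps in
bin packing. Preprint, \texttt{github.com/openai/math}, September 2026.
\bibitem{Rodl} V. R\"odl. On a packing and covering problem.
\emph{European J. Combin.} 6 (1985), 69--78.
\bibitem{Vizing} V. G. Vizing. On an estimate of the chromatic class of a
$p$-graph. \emph{Diskret. Analiz} 3 (1964), 25--30.
\end{thebibliography}

\appendix

\section{Preliminaries}\label{app:prelim}

All implicit constants are absolute. Items of total weight $T$ fit into at
most $2T+1$ bins by first fit. The next three statements are known, and each
has a polynomial-time algorithm.

\begin{lemma}[{\cite[Lemma~A.1]{GK}}]\label{lem:greedy}
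If the edges at every vertex have total weight at most $T$, then
$\cw(G)\le4T+1$.
\end{lemma}

\begin{lemma}[{\cite[Lemma~A.3]{GK}}]\label{lem:two}
Suppose that each of finitely many jobs has a probability distribution on
finitely many options. Every option adds a nonnegative amount, at most
$\delta$, to each of at most two loads. Then one option can be chosen for
each job so that every load exceeds its expectation by at most $2\delta$.
\end{lemma}

\begin{proposition}[Beck--Fiala~\cite{BF}]\label{prop:BF}
For finitely many real vectors of $\ell_1$-norm at most $t$, there are signs
such that their signed sum has $\ell_\infty$-norm at most $2t$.
\end{proposition}

We use the usual Chernoff and Hoeffding bounds. In particular, a sum $\xi$ of
independent $[0,1]$-valued variables satisfies
\begin{equation}\label{eq:chernoff}
 \Prb(\xi\ge t)\le2^{-t}\qquad\text{for }t\ge6\,\E\xi.
\end{equation}
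We also use Freedman's inequality~\cite{Freedman}. If martingale differences
$\Delta_z$ satisfy $|\Delta_z|\le b$, and $V$ is the sum of their conditional
variances, then
\begin{equation}\label{eq:freedman}
 \Prb\Bigl(\Bigl|\sum_z\Delta_z\Bigr|\ge t\ \text{ and }\ V\le v\Bigr)
 \le2\exp\Bigl(-\frac{t^2}{2v+2bt/3}\Bigr).
\end{equation}
For independent summands this is Bernstein's inequality.

The following form of the local lemma allows events that involve arbitrarily
many variables.

\begin{lemma}\label{lem:LLL}
Let $0<\zeta\le1$. Consider finitely many events $A$, where $A$ is determined
by $|A|\ge1$ variables from a finite independent family and
$\Prb(A)\le p_A$. Suppose that, for every variable, the sum of
$p_Ae^{\zeta|A|}$ over the events involving it is at most $\zeta/2$. Then
some outcome avoids all the events. Repeatedly resampling the variables of an
event that occurs finds one, and the expected number of resamplings is at
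most the number of variables.
\end{lemma}

\begin{proof}
Put $x_A=p_Ae^{\zeta|A|}\le1/2$. The product of $1-x_B$ over all $B$ sharing
a variable with $A$ is at least $\exp(-2\sum_Bx_B)\ge e^{-\zeta|A|}$. Thus
$\Prb(A)\le x_A\prod_B(1-x_B)$, which is the hypothesis of the Moser--Tardos
theorem~\cite{MT}. That theorem bounds the expected number of resamplings by
$\sum_Ax_A/(1-x_A)$.
\end{proof}

\section{Matching Across Levels}\label{app:ladder}

\subsection{Ladders}

Let $L$ be a sufficiently large integer, let $1\le J<L$, and let
$m_0,\dots,m_J$ be positive integers. Put
\[
 s=3L^6,\qquad D_j=2^js,\qquad \gamma_0=\tfrac23,\qquad
 \gamma_j=2\quad(j\ge1).
\]
Define the integers
\begin{equation}\label{eq:ab}
 a_j=D_jm_{j+1},\qquad b_{j+1}=\gamma_jD_jm_j\quad(0\le j<J),
 \qquad a_J=b_0=0,
\end{equation}
and assume that every $b_j$ is at most $2^{L+1}$.

A \emph{ladder} is a finite simple graph whose vertices have levels
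$0,\dots,J$ and whose edges join consecutive levels. An edge is an
\emph{up-edge} at its lower end and a \emph{down-edge} at its upper end. We
also allow \emph{loose} up-edges and down-edges, which have only one end. The
edges at a vertex of level $j$ are partitioned into $m_j$ \emph{windows}.
Each window has exactly $a_j$ up-edges and $b_j$ down-edges, counting loose
ones.

Every vertex picks one of its windows uniformly at random. Every loose
up-edge at level $j$ tosses a coin with success probability $1/m_{j+1}$. All
these choices are independent. An up-edge is \emph{open} if its upper end
picked the window containing it or, for a loose edge, if its coin succeeded.
For a window $W$ of level $j<J$, let $X_W$ be its number of open up-edges.
Since the graph is simple, $X_W$ is binomial with mean $D_j$. Put
$\Xi_W=\max\{X_W,D_j/2\}$.

We assign values to edges, working upward from level zero. Suppose that $v$
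has level $j$ and picked $W$.
\begin{itemize}
\item Each loose down-edge of $W$ receives $2/(3b_j)$.
\item Let $\rho(v)$ be one minus the total value of the down-edges of $W$.
\item Each open up-edge of $W$ receives $\rho(v)/\Xi_W$.
\end{itemize}
Edges not reached by these rules have value zero. Call $v$ \emph{good} if
$\rho(v)\ge0$ and, when $j<J$, also $X_W\ge D_j/2$.

\begin{lemma}\label{lem:ladder}
Each vertex is good with probability at least $1-2^{-L^3}$. If all vertices
are good, then some matching, possibly using loose edges, covers every vertex
of level less than $J$ and uses only edges that lie in the picked window at
each of their ends.
\end{lemma}

The second assertion is immediate. If all vertices are good, the values are
nonnegative. They sum to exactly one at vertices below level $J$, and to at
most one at level $J$. Give each loose edge a new leaf as its second end. The
graph is bipartite, so this fractional matching is a convex combination of
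matchings in its support. Any of them has the required properties.

For the first assertion, we trace the value received by a vertex back through
the levels. Bounding the error at each vertex separately would not suffice,
because such errors could double at every step. We instead follow one
weighted sum per level.

\subsection{One Step Down}

Let $\lambda(W)$ be the fraction of the down-edges of $W$ that are loose,
with $\lambda=0$ at level zero. For a nonnegative function $h$ on the windows
of level $j$, define
\[
 \sigma(h)=\frac1{m_j}\sum_Wh(W),\qquad
 Z(h)=\sum_{W\text{ picked}}\bigl(1-\tfrac23\lambda(W)\bigr)h(W).
\]
For an up-edge $e$, write $e^-$ and $e^+$ for its windows at its lower and
upper ends. Set $h(e^+)=0$ if $e$ is loose. If $j\ge1$, define a function
$Ph$ on the windows of level $j-1$ by
\[
 Ph(W)=\frac{S_W}{\Xi_W},\qquad
 S_W=\sum_{\text{open up-edges $e$ of }W}h(e^+).
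\]
Note that $\max Ph\le\max h$. The \emph{variables of level $j$} are the picks
at level $j$ and the coins of the loose up-edges at level $j-1$. Given $h$,
they determine both $Z(h)$ and $Ph$. Put $\eta=1/(10L)$.

\begin{lemma}\label{lem:step}
Let $h$ be fixed, and put $H=\max h$ and $\sigma=\sigma(h)$. Suppose that
$H\le2/s$, $H\sigma\le6/s$, and $\sigma\le2^{L+1}$. With probability
$1-e^{-\Omega(L^4)}$,
\[
 \bigl|Z(h)-\sigma\bigl((1-\tfrac23\lambda)h\bigr)\bigr|\le\eta
 \qquad\text{and, if $j\ge1$,}\qquad
 \bigl|\sigma(Ph)-\gamma_{j-1}\sigma\bigl((1-\lambda)h\bigr)\bigr|\le\eta.
\]
\end{lemma}

\begin{proof}
The variable $Z(h)$ is a sum of independent terms in $[0,H]$. Its mean is the
stated value, and its variance is at most $H\sigma$. Since
$s\eta^2=\Omega(L^4)$, Bernstein's inequality gives the first bound. It also
shows that $Z^+:=\sum_{W\text{ picked}}h(W)$ is at most $\sigma+1$ with
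probability $1-e^{-\Omega(L^4)}$.

Now let $j\ge1$, and write $D=D_{j-1}$ and $F=\sigma(Ph)$. We will use
$b_j/(m_{j-1}D)=\gamma_{j-1}\le2$.

\emph{The mean.}
The $a_{j-1}$ up-edges of a window $W$ are open independently, with equal
probabilities. By symmetry, each such edge satisfies
\[
 \E\Bigl[\frac{\mathbf 1_{e\text{ open}}}{\Xi_W}\Bigr]
 =\frac{\kappa}{a_{j-1}},\qquad\text{where}\quad
 \kappa=\E\Bigl[\frac{X_W}{\Xi_W}\Bigr]\in[1-e^{-s/8},1]
\]
does not depend on $W$. A window $W'$ of level $j$ has $(1-\lambda(W'))b_j$
down-edges that are not loose. Summing over them gives
$\E F=\kappa\gamma_{j-1}\sigma((1-\lambda)h)$. Omitting $\kappa$ changes this
by at most $2\sigma e^{-s/8}\le\eta/2$.

\emph{The effect of one variable.}
For a variable $z$ of level $j$, let $F^z$ be the value of $F$ when all edges
controlled by $z$ are declared not open. Define $S_W^z$ and $\Xi_W^z$ in the
same way. These quantities do not depend on $z$. The variable $z$ opens at
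most $b_j$ edges, and they lie in distinct lower windows. If it opens $e$ and
$W=e^-$, then
\[
 \frac{S_W}{\Xi_W}-\frac{S^z_W}{\Xi^z_W}
 =\frac{h(e^+)}{\Xi_W}-\frac{S^z_W(\Xi_W-\Xi^z_W)}{\Xi_W\Xi^z_W}.
\]
Both terms on the right lie in $[0,2H/D]$, since $S^z_W\le H\Xi^z_W$ and
$0\le\Xi_W-\Xi_W^z\le1$. Consequently,
\begin{equation}\label{eq:effect}
 |F-F^z|\le4H,\qquad
 |F-F^z|\le\frac1{m_{j-1}}\sum_{e\text{ opened by }z}
 \Bigl(\frac{2h(e^+)}D+\frac{4S^z_{e^-}}{D^2}\Bigr).
\end{equation}

\emph{The martingale.}
Reveal the variables one at a time, and let $\E_z$ denote expectation given
those preceding $z$. Since $F^z$ does not depend on $z$, the martingale
difference of $F$ at $z$ equals that of $F-F^z$. It is therefore at most $8H$
in absolute value, and its conditional variance is at most
$4H\,\E_z|F-F^z|$.

Each edge controlled by $z$ is open with probability $1/m_j$, independently
of $S^z_{e^-}$. Also $\E_zS^z_W\le S_W+\E S_W$, because $S_W$ is a sum of
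independent nonnegative terms. Now use \eqref{eq:effect}, together with
$a_{j-1}=Dm_j$ and $\sum_WS_W\le b_jZ^+$. This gives
\begin{align*}
 \sum_z\E_z|F-F^z|
 &\le\frac{2b_j}{m_{j-1}D}\,\sigma
   +\frac4{m_{j-1}D}\sum_W(S_W+\E S_W)\\
 &\le4\sigma+8(Z^++\sigma).
\end{align*}
When $Z^+\le\sigma+1$, the conditional variances thus sum to at most
$80H\sigma+32H=O(1/s)$. By \eqref{eq:freedman}, we have $|F-\E F|\le\eta/2$
with probability $1-e^{-\Omega(L^4)}$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:ladder}}

Fix a vertex $v$ of level $k$, and condition on its picked window $W^*$. If
$k<J$, then $X_{W^*}<D_k/2$ has probability at most $e^{-s/8}$. If $k=0$,
then $\rho(v)=1$. It remains to show that $\rho(v)\ge0$ with high probability
when $k\ge1$.

For a function $h$ on the windows of level $j$, let $Q(h)$ be the sum of
$h(W)\rho(u)$ over the vertices $u$ of level $j$, where $W$ is the window
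picked by $u$. The definition of the edge values gives $Q(h)=Z(h)$ for $j=0$,
and
\[
 Q(h)=Z(h)-Q(Ph)\qquad\text{for }j\ge1.
\]
The typical value of $\rho$ at level $j$ will be $c_j$, where $c_0=1$ and
$c_j=1/3$ for $j\ge1$. Note that $c_j\gamma_j=2/3$ for every $j$. Put
$\err(h)=Q(h)-c_j\sigma(h)$. At level zero, $\err(h)=Z(h)-\sigma(h)$. For
$j\ge1$, substitution gives
\begin{equation}\label{eq:recursion}
\begin{split}
 \err(h)={}&\Bigl[Z(h)-\sigma\bigl((1-\tfrac23\lambda)h\bigr)\Bigr]\\
 &-c_{j-1}\Bigl[\sigma(Ph)-\gamma_{j-1}\sigma\bigl((1-\lambda)h\bigr)\Bigr]
 -\err(Ph).
\end{split}
\end{equation}

Let $h_k$ be the indicator function of $W^*$, and put $h_{j-1}=Ph_j$. Then
$h_j$ depends only on variables of levels greater than $j$. For every $j<k$,
\[
 \max h_j\le\max h_{k-1}\le2/D_{k-1}=2^{2-k}/s.
\]
Write $\lambda^*=\lambda(W^*)$. Conditioning on $W^*$ opens its down-edges,
which only increases $X_{e^-}$ for these edges $e$. So, outside an event of
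probability at most $2^{L+1}e^{-s/200}$, every down-edge $e$ of $W^*$ that is
not loose has $X_{e^-}\ge0.9D_{k-1}$. In that case
\begin{equation}\label{eq:start}
 \sigma(h_{k-1})\le\frac{(1-\lambda^*)b_k}{0.9\,m_{k-1}D_{k-1}}
 =\frac{(1-\lambda^*)\gamma_{k-1}}{0.9}.
\end{equation}

Reveal the levels $k-1,k-2,\dots,0$ in this order, applying
Lemma~\ref{lem:step} to $h_j$ at level $j$. As long as its conclusions hold,
$\sigma(h_{j-1})\le2\sigma(h_j)+\eta$. Together with \eqref{eq:start}, this
gives $\sigma(h_j)+\eta\le3\cdot2^{k-1-j}$. Hence the hypotheses of the lemma
hold at the next step. With probability $1-e^{-\Omega(L^4)}$ all steps
succeed, and \eqref{eq:recursion} yields $|\err(h_{k-1})|\le2k\eta\le1/5$.
Then
\[
 \rho(v)=1-\tfrac23\lambda^*-Q(h_{k-1})
 \ge1-\tfrac23\lambda^*-\frac{2(1-\lambda^*)}{3\cdot0.9}-\frac15
 \ge1-\frac{20}{27}-\frac15>0.
\]
For large $L$, the total failure probability is at most $2^{-L^3}$.\qed

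\section{One Batch: Full Proof and Implementation}\label{app:batch}

We prove Proposition~\ref{prop:batch}. At each vertex, fix a packing of its
edges into $n$ \emph{original bins}, some possibly empty. The colors are
$1,\dots,M$, and $s=3L^6$ as before.

\subsection{Layers and Levels}

\paragraph{Layers.}
An edge has \emph{class} $i$ if its weight lies in $(2^{-i-1},2^{-i}]$. It is
\emph{tiny} if $i\ge10L$. For $i<10L$, regard each edge of class $i$ as
joining the two original bins that contain it. This auxiliary graph has
maximum degree less than $2^{i+1}$, so it splits greedily into $2^{i+2}$
matchings. We call them \emph{layers} of \emph{size} $2^{-i}$.

Every original bin contains at most one edge of each layer. Thus a layer has
maximum degree at most $n$ in $G$. There are $n^{O(1)}$ layers. Divide them
into $g=40L$ \emph{packs}, four per class, so that the sizes in each pack sum
to one.

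Fix a vertex and a layer, and let $d$ be the number of edges of the layer at
the vertex. Give these edges \emph{ranks} $1,\dots,d$ in order of
nonincreasing weight. An original bin containing one of them has the rank of
that edge.

\paragraph{Levels.}
Put $\tau_j=2^jsM$, and let $J$ be the least integer with $\tau_J\ge n$. Then
$1\le J<L$ and $\tau_J<2n$. For $0\le j\le J$, define
\[
 m_j=\lceil n/\tau_j\rceil+2g,\qquad p_0=\frac{m_0}{3M},\qquad
 p_j=\frac{m_j}M\quad(j\ge1),\qquad p_\infty=1-\sum_{j=0}^Jp_j.
\]
We claim that
\begin{equation}\label{eq:idle}
 1/M\le p_\infty=O(L^2/M).
\end{equation}
Indeed, put $M_0=2\sqrt n/(3L^3)$, so that $4n/(3\tau_0)=M_0^2/M$. Summing a
geometric series gives
\[
 \frac{M_0^2}M-1\le M\sum_{j=0}^Jp_j\le\frac{M_0^2}M+81L^2.
\]
Now \eqref{eq:idle} follows from $2M_0-M\le M_0^2/M\le M_0$ and
$82L^2\le M-M_0\le82L^2+1$. Also, the integers in \eqref{eq:ab} satisfy
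\[
 a_j=p_{j+1}\tau_j\quad(j<J),\qquad b_j=p_{j-1}\tau_j\quad(j\ge1).
\]
In particular, $b_j\le2^{L+1}$.

\paragraph{The random choices.}
The \emph{level-$j$ plan} at a vertex is a list of $m_j\tau_j$ bins. It
consists of the $n$ original bins, $2\tau_j$ \emph{spare bins} for each pack,
and enough empty bins to complete the list. A spare bin has one place for
each layer of its pack, of capacity equal to the size of that layer.

Independently for every vertex $v$ and color $c$, let $v$ be \emph{idle} with
probability $p_\infty$, and let it have level $j$ with probability $p_j$. In
the latter case, $v$ picks a uniformly random bin of its level-$j$ plan. It
also tosses, for every layer, the coins needed for its possible loose
up-edges below. We treat all these choices together as a single variable,
indexed by $(v,c)$.

\subsection{The Ladders}

Fix a color and a layer. Consider the vertices that are not idle, and the
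edges of the layer that join consecutive levels. At a vertex of level $j$,
list the up-edges by rank. Truncate the list, or extend it with loose edges,
so that it has exactly $a_jm_j$ entries. Do the same for down-edges, with
$b_jm_j$ entries. An edge removed at only one end becomes loose at the other.
Window $k$ consists of the $k$th block of $a_j$ up-edges and the $k$th block
of $b_j$ down-edges. This defines a ladder for every outcome of the levels.

Next order the level-$j$ plan for this layer. First come the $2\tau_j$ spare
bins of its pack, then the $d$ ranked original bins in order of rank, and
then all other bins. If the picked bin has its position in
$((k-1)\tau_j,k\tau_j]$, the vertex picks window $k$. Given the levels, these
picks are uniform and independent between vertices, so
Lemma~\ref{lem:ladder} applies. Different layers use the same picked bin, but
we will not need independence between layers.

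We say that the vertex \emph{straddles} rank $t$ in this color and layer if
\[
 (k-3)\tau_j<t\le(k+1)\tau_j.
\]
This depends only on its own variable. For each $j$, at most four values of
$k$ qualify, and each pair $(j,k)$ has probability at most $1/M$. Thus a
given rank is straddled with probability at most $4L/M$. A vertex straddles
an edge if it straddles the rank of that edge.

\subsection{Room for Tiny Edges}

Let $T_v$ be the total weight of tiny edges at $v$. For an original bin
$\beta$, let $r(\beta)$ be its tiny weight if that is at least $1/n$, and
zero otherwise. Then $T_v-1\le\sum_\beta r(\beta)\le T_v$.

The \emph{room} $r_{v,c}$ is $r(\beta)$ if $v$ picks the original bin $\beta$
in color $c$. It is one if $v$ is idle, and zero in all other cases. Every
original bin is picked with the same probability $\pi\le1/n$, which does not
depend on the vertex. Put
\[
 \bar r_v=\E r_{v,c}=\pi\sum_\beta r(\beta)+p_\infty,\qquad
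 Y_{v,c}=r_{v,c}/\bar r_v.
\]
Then $\E Y_{v,c}=1$ and $0\le Y_{v,c}\le M$, by \eqref{eq:idle}.

\subsection{The Events to Avoid}

Call a color \emph{exceptional} at $v$ if $v$ is idle, has level $J$, picks a
bin that is not original, or picks an original bin that it picked in an
earlier color. We exclude the following events, for every vertex $v$ and,
where relevant, every color $c$ and layer.
\begin{enumerate}[label=(B\arabic*)]
\item For some level $i$ and some $t\le d$, the number of edges of rank at
most $t$ at $v$ whose other end has level $i$ in color $c$ differs from
$p_it$ by more than $p_i\tau_i/4$.
\item The vertex $v$ is in the ladder of this color and layer, and is not
good.
\item Some rank $t\le d$ is straddled by $v$ in more than $L^3$ colors.
\item Event (B3) does not occur for $v$ and this layer, but more than
$108L^{14}$ of its edges in the layer are straddled by both ends in two or
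more common colors.
\item More than $L^3$ colors are exceptional at $v$.
\item $\sum_cY_{v,c}>L^3M$.
\item For a given class $i\ge10L$, in which $v$ has $d_i\ge1$ edges,
\[
 \Bigl|\sum_{e=uv\text{ of class }i}w_e(Y_{u,c}-1)\Bigr|
 >2^{-i}M\bigl(d_i/n^2+2^{i/2}\bigr).
\]
\end{enumerate}

\begin{lemma}\label{lem:avoid}
Some outcome avoids all these events.
\end{lemma}

\begin{proof}
We first show that each event (B1)--(B6) has probability at most
$n2^{-L^3}$.

For (B1), the count is binomial because $G$ is simple, and its variance is at
most $p_in$. Put $\delta=p_i\tau_i/4$. From $p_i\tau_i\ge n/(3M)$ we get
$\delta\ge s$ and $\delta^2/(p_in)\ge\tau_i/(48M)\ge s/48$. Bernstein's
inequality and a union bound over $i$ and $t$ give probability
$e^{-\Omega(L^6)}$. For (B2), condition on the levels and use
Lemma~\ref{lem:ladder}. For (B3), a fixed rank is straddled in at most $4L$
colors in expectation, so \eqref{eq:chernoff} applies.

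For (B4), condition on the variables at $v$, and assume that (B3) does not
occur. Each edge then qualifies with probability at most
$\binom{L^3}2(4L/M)^2\le8L^8/M^2$, independently of the other edges at $v$.
The expected count is at most $8nL^8/M_0^2=18L^{14}$, and
\eqref{eq:chernoff} applies again.

For (B5), condition on the earlier colors. The probability that the next
color is exceptional is at most
\[
 p_\infty+\frac{2g+1}M+\frac{(2g+1)L}M+\frac Mn=O(L^2/M).
\]
The count is therefore dominated by a binomial variable with mean $O(L^2)$.
For (B6), apply \eqref{eq:chernoff} to $\sum_cY_{v,c}/M$, which has mean one.

Each of these events is determined by variables at vertices within distance
$J+2$ of $v$ in a single layer. For (B2), the definition of $\rho(v)$ follows
at most $J$ down-edges, and two further steps determine the windows and the
open up-edges. Thus each event involves $2^{O(L^2)}$ variables, and each
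variable is involved in $2^{O(L^2)}$ such events. Put $\zeta=2^{-L^{5/2}}$.
These events contribute at most $2^{O(L^2)-L^3}\le\zeta/4$ to the sum in
Lemma~\ref{lem:LLL}.

Event (B7) involves $d_i$ independent terms, each ranging over an interval of
length at most $2^{-i}M$. By Hoeffding's inequality and $2^{i/4}\ge n^2$, its
probability is at most
\[
 2\exp\Bigl(-\frac{2(d_i/n^2+2^{i/2})^2}{d_i}\Bigr)
 \le2\exp\bigl(-d_i/n^4-2^{i/4}\bigr).
\]
A variable is involved in at most $2^{i+1}n$ such events for class $i$. Since
$\zeta\le n^{-4}$, their contribution is at most
$\sum_{i\ge10L}2^{i+2}n\exp(-2^{i/4})\le\zeta/4$. Now apply
Lemma~\ref{lem:LLL}.
\end{proof}

Fix such an outcome from now on. At each vertex, call the original bins
picked in non-exceptional colors \emph{spent}. Each spent bin corresponds to
exactly one such color. By (B5), at least $M-L^3$ bins are spent.

\subsection{Coloring the Layers}

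Consider a vertex of level $j$ in one ladder. Let $p=p_{j+1}$ for its up-list
and $p=p_{j-1}$ for its down-list. By (B1), the number of edges of rank at
most $t$ that belong in this list is within $p\tau_j/2$ of $pt$. In
particular, there are at most $p(n+\tau_j/2)\le pm_j\tau_j$ of them, so no
list is truncated. Each block has $p\tau_j$ entries. It follows that
\begin{align}
 &\text{an edge of $G$ in window $k$ has rank in }
   \bigl((k-\tfrac32)\tau_j,(k+\tfrac12)\tau_j\bigr],\label{eq:rank}\\
 &\text{if window $k$ contains a loose edge, then }
   d<(k+\tfrac12)\tau_j.\label{eq:loose}
\end{align}

By (B2), every ladder has a matching as in Lemma~\ref{lem:ladder}. Give each
matched edge of $G$ the color of its ladder. If an edge is matched in several
colors, keep just one of them.

\paragraph{Feasibility.}
Suppose that $v$ picks window $k$ and is matched by an edge of rank $t\le d$.
By \eqref{eq:rank}, $k\tau_j<d+2\tau_j$. So the picked bin is either a spare
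bin of the layer's pack or a ranked original bin. In the first case the edge
fits in the place for its layer. In the second case the bin has rank at most
$(k-2)\tau_j<t$, so the edge is no heavier than the bin's own edge in this
layer. Different layers use different places. Hence the edges colored so far
leave room at least $r_{v,c}$ at $v$ in color $c$. This also holds when $v$
is idle, since it then has no such edges.

\paragraph{Progress.}
Fix $v$, a layer, and a rank $t\le d$. Consider a spent bin of rank at most
$t$, and let $j<J$ and $k$ be the level and window in its color. The position
of the bin shows that $t>(k-3)\tau_j$. If $v$ does not straddle $t$ in this
color, then $t>(k+1)\tau_j$. By \eqref{eq:rank} and \eqref{eq:loose}, $v$ is
then matched by an edge of $G$ of rank less than $t$.

By (B3), at most $L^3$ colors straddle $t$. By \eqref{eq:rank}, a matched
edge is straddled by both of its ends. Hence (B3) and (B4) show that there
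are at most $108L^{14}\cdot L^3$ colors in which the matched edge at $v$ is
also matched in another color. Apart from these two kinds of colors, the
spent bins of rank at most $t$ give distinct colored edges of rank at most
$t$. Therefore
\begin{equation}\label{eq:prefix}
 \#\{\text{uncolored edges of rank}\le t\}
 \le\#\{\text{unspent bins of rank}\le t\}+109L^{17}.
\end{equation}

\subsection{Coloring the Tiny Edges}

For a tiny edge $e=uv$, put $x_{e,c}=\pi Y_{u,c}Y_{v,c}$. By (B6),
\[
 \sum_cx_{e,c}\le\pi M\cdot L^3M\le L^3M^2/n\le1.
\]
We regard $x_{e,c}$ as the probability that $e$ receives color $c$, and leave
$e$ uncolored with the remaining probability.

Add the bounds from (B7) over all classes, using $\sum_i2^{-i}d_i\le2T_v\le2n$.
This gives
\[
 \Bigl|\sum_{\text{tiny }e=uv}w_eY_{u,c}-T_v\Bigr|
 \le M\Bigl(\frac2n+\sum_{i\ge10L}2^{-i/2}\Bigr)\le1.
\]
The expected tiny load $\ell_{v,c}$ at $v$ in color $c$ thus lies between
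$\pi Y_{v,c}(T_v-1)$ and $\pi Y_{v,c}(T_v+1)$. Since
$\bar r_v-p_\infty\le\pi T_v\le\bar r_v-p_\infty+\pi$ and
$4\pi\le p_\infty$, we obtain
\begin{equation}\label{eq:tiny}
 r_{v,c}-2p_\infty Y_{v,c}\le\ell_{v,c}\le r_{v,c}-\tfrac12p_\infty Y_{v,c}.
\end{equation}

Apply Lemma~\ref{lem:two} with $\delta=2^{-10L}$, keeping only options of
positive probability. The loads are the tiny weight at each vertex in each
color, and the uncolored tiny weight at each vertex. Every option contributes
to two of them. If $r_{v,c}=0$, no option uses color $c$ at $v$. Otherwise
$Y_{v,c}\ge r_{v,c}\ge1/n$, so the slack on the right of \eqref{eq:tiny} is
at least $1/(2nM)\ge2\delta$. The rounded load therefore fits in the room
$r_{v,c}$, and all $M$ colors are feasible.

By \eqref{eq:tiny}, (B6), and \eqref{eq:idle}, the uncolored tiny weight at
$v$ is at most
\begin{equation}\label{eq:tinyleft}
 T_v-\sum_cr_{v,c}+2p_\infty L^3M+2\delta
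 \le\sum_{\beta\text{ unspent}}r(\beta)+O(L^5).
\end{equation}

\subsection{Repacking the Remainder}

Fix a vertex, and keep its unspent original bins, of which there are at most
$n-M+L^3$. In each layer, process the uncolored edges in order of rank. Put
an edge in the layer's place in an unspent bin of no larger rank, whenever
such a place is still free. By \eqref{eq:prefix}, at most $109L^{17}$ edges
per layer find no place. The sizes of all layers sum to $40L$, so these edges
have total weight $O(L^{18})$.

Fill the rooms $r(\beta)$ of the unspent bins greedily with the uncolored
tiny edges. This wastes at most $2^{-10L}$ per bin. By \eqref{eq:tinyleft},
tiny edges of total weight $O(L^5)$ remain. All remaining edges fit into
$O(L^{18})$ new bins. This proves Proposition~\ref{prop:batch}.\qed

\subsection{The Algorithm}\label{app:algorithm}

\begin{algorithm}
Input: a loopless multigraph with rational weights and explicitly listed
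edges.
\begin{enumerate}[leftmargin=*,nosep]
\item Pack the edges at every vertex into $\bp(G)+O(\log^2(2+\bp(G)))$ bins
by the Karmarkar--Karp algorithm~\cite{KK}.
\item Split the graph into simple graphs, with their local packings, as in
Section~\ref{sec:multi}. If the bin bound is less than twice the rounded
multiplicity, use Lemma~\ref{lem:greedy} instead and stop.
\item In each part, while the bin bound exceeds a fixed constant, resample
until (B1)--(B7) are avoided. Then compute the bipartite matchings, round the
tiny edges, and repack the remainder.
\item Color the remaining edges of each part by Lemma~\ref{lem:greedy}.
\end{enumerate}
\end{algorithm}

The extra bins in the first step are absorbed by the error terms of
Theorem~\ref{thm:main}. The bin bound, and hence the number of batches, is
polynomial in $|E(G)|$. A batch has polynomially many variables and events,
since (B7) is needed only for nonempty classes. Each event can be tested in
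polynomial time. In particular, (B2) requires one upward pass through a
ladder, and the values in that pass are rationals of polynomial length.
Lemma~\ref{lem:LLL} bounds the expected number of resamplings. The other
steps use sorting, bipartite matching, and rational linear algebra. The total
expected running time is therefore polynomial in the input size.

\end{document}
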